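# Fixed-Depth QAOA Matches Every Symmetric Local Algorithm for MaxCut on Regular Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We characterize the large-depth limit of the fixed-angle Quantum Approximate Optimization Algorithm (QAOA) for MaxCut on large-girth and random $d$-regular graphs, for every fixed $d\ge3$. The limit equals the supremum of the cut fraction over all constant-depth local circuits with spin-flip symmetry. In particular, standard QAOA matches every classical local algorithm with this symmetry, to any accuracy, at a depth independent of the graph size $N$. The limit is also the sampling threshold: one shot suffices below it, and exponentially many are needed above it at every fixed depth. On 3-regular graphs we raise the best QAOA guarantee from $0.8971$ to $0.9067$. A published Monte Carlo evaluation of a classical algorithm raises it further to $0.9127$. The proof gives no practical bound on the depth.

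## I. Introduction

A quantum optimizer has to compete with classical solvers in both time and solution quality. Lykov et al. [1] made this comparison for QAOA [2] on 3-regular MaxCut. They found that fast classical heuristics outperform QAOA at depth $p=11$. In their Gaussian model, closing a gap $\Delta$ in cut fraction by repeated sampling takes $\exp(N\Delta^2/2\gamma_p^2)$ shots, where $\gamma_p$ is a fitted constant. On large graphs the comparison therefore depends on whether some larger fixed depth removes the gap.

Later work has approached this question numerically. Farhi, Gutmann, Ranard and Villalonga [3] obtained the cut fraction $0.8971$ at $p=17$, and left open whether QAOA ever passes the classical benchmark $0.912$. Morone, Rawat and Sels [4] then estimated that a classical local algorithm, VIRAL, reaches $0.9127$ and beats QAOA at every depth $p\ge4$ they compared. The adiabatic argument of Ref. [2] does not apply here, because it lets $p$ grow with $N$.

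Analytic answers exist at the two extremes of the degree. On the ring, QAOA has the same value as the best spin-flip-odd classical rule [5]. For the Sherrington–Kirkpatrick model, a recent preprint proves convergence to the ground-state energy [6]. We know of no corresponding result at a fixed degree $d\ge3$.

Global pulses can be universal when boundaries or unequal couplings distinguish the qubits [7, 8]. Similarly, Mao, Yuan, Allcock and Zhang [9] isolate individual terms of the QAOA Hamiltonians using irregularities in the vertex degrees. A regular graph of large girth has no such features, since all its vertices look alike.

This paper shows that QAOA can create the missing irregularity itself. Global pulses prepare a superposition of sparse marker patterns. The markers then give almost every qubit a local address, which allows us to run any symmetric local circuit.

## II. Results and discussion

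### A. Expected QAOA solution quality

Fix $d\ge3$ and write

$$B=\sum_v X_v,\qquad J=\sum_{uv\in E}Z_uZ_v,\qquad C_{uv}=\tfrac12(1-Z_uZ_v).$$

Depth-$p$ QAOA applies $p$ pairs of pulses $e^{-i\beta_tB}e^{-i\gamma_tJ}$ to $|+\rangle^{\otimes N}$. If the girth is at least $2p+2$, then $\langle C_{uv}\rangle$ equals its value on the infinite $d$-regular tree. Let $f_p$ be the maximum of this value over the angles. It is nondecreasing in $p$, and we set $f_\infty=\lim_p f_p$.

We compare QAOA with two classes of algorithms. In both, each vertex receives an independent uniform number in $[0,1]$. All vertices use the same measurable rule, which respects isomorphisms of numbered balls. The *value* of an algorithm is the probability that it cuts a given edge of the tree.

- A *local circuit* applies a fixed number of layers $\exp(-i\sum_v H_v)$ to $|+\rangle^{\otimes N}$. The Hermitian term $H_v$ acts on a ball of fixed radius around $v$ and depends on the numbers in that ball. Terms in one layer commute. The circuit is *symmetric* if every $H_v$ commutes with $\prod_uX_u$.
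- A *classical local algorithm* also gives each vertex an independent fair sign. It computes each output spin from the numbers and signs in a ball of fixed radius. Following Ref. [5], it is *odd* if reversing all signs reverses all outputs.

**Theorem 1.** *For every $d\ge3$, $f_\infty$ is the supremum of the values of symmetric local circuits. In particular, it is at least the value of every odd classical local algorithm. If QAOA may also use pulses $e^{-i\alpha\sum_vZ_v}$, both statements hold without the words "symmetric" and "odd".*

Thus, for each such algorithm and each $\varepsilon>0$, one finite list of angles comes within $\varepsilon$ of its value on every $d$-regular graph of large enough girth.

### B. Comparison with classical solution quality

The theorem extends to odd rules of unbounded radius. Such a rule is approximated by the sign of its conditional expectation on a large ball, with ties broken by the vertex's own sign. It therefore covers any fixed number of random-order sweeps of simulated annealing, or of the FLIP heuristic studied in Ref. [1].

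**Corollary 2.** *For $d=3$,*

$$f_\infty\ \ge\ \frac34+\frac{\arcsin(5/6)}{2\pi}=0.90678\ldots$$

*Moreover, $f_\infty$ is at least the value of VIRAL at every depth.*

Section III H proves the first bound. For the second, recall that VIRAL starts from unit vectors $(\cos\alpha,0,\pm\sin\alpha)$ with random signs. It alternates fixed $x$ rotations with $z$ rotations proportional to the sum of the neighboring $z$ components, and outputs the sign of $z$. Reversing the initial signs maps every trajectory by $(x,y,z)\mapsto(x,-y,-z)$. So VIRAL is odd, with any exact tie broken as above.

Ref. [4] reports that 32 layers of VIRAL have value at least $0.9127$, at confidence level $99.99999\%$. Subject to that estimate, QAOA passes $0.912$ at a finite depth, which answers the question of Ref. [3]. Harangi's upper bound for random cubic graphs [10] then places the limit in the window

$$0.9127\le f_\infty\le0.92386 .$$

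### C. Multi-shot QAOA

Consider $d$-regular graphs in which the fraction of edges on cycles of any fixed length tends to zero. This includes random regular graphs.

**Corollary 3.** *Let $c$ be a target cut fraction. If $c<f_\infty$, then at some fixed depth and fixed angles a single shot reaches $c$ with probability $1-e^{-\Omega(N)}$. If $c>f_\infty$, then every fixed depth needs $e^{\Omega(N)}$ shots to reach $c$ with constant probability, even with adaptively chosen angles.*

*Proof.* Color the edges with $n_p=O((d-1)^{2p})$ colors so that edges of equal color have disjoint light cones. Their outcomes are then independent. Janson's form of Hoeffding's inequality [11] bounds the probability of a deviation $\Delta$ from the mean cut fraction by $2\exp(-dN\Delta^2/n_p)$. The mean equals the tree value up to $o(1)$, uniformly in the angles. For the first claim, choose $p$ with $f_p>c$. For the second, use $f_p\le f_\infty$ and a union bound over shots. ∎

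Concentration of shallow circuits is well known [2, 12]. The new information is the location of the threshold, which Theorem 1 supplies.

### D. Discussion

Against an odd local competitor, the exponential sampling cost found in Ref. [1] comes from limiting the depth. For any fixed tolerance, a deep enough circuit needs only one shot, however large the graph. Theorem 1 also shows that locally computed angles and other symmetric local mixers cannot improve the large-depth limit, although they may approach it faster.

We do not claim a quantum advantage. The construction is noiseless, its depth is enormous, and we give no estimate of that depth. The theorem does not cover nonlocal solvers such as Gurobi, or circuits with ancillas. Without the longitudinal pulse, it does not cover classical rules that are not odd.

## III. Methods

The proof has four steps. We create sparse markers, and we use them to label the vertices. We reserve a small fraction of the qubits to keep the markers recognizable. Finally, we run the target circuit on the remaining qubits.

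### A. QAOA methodology

Let $\mathfrak L$ be the real span of the expressions built from $B$ and $J$ with the bracket $i[\cdot,\cdot]$. An expression does not depend on the graph. The complex span $\mathfrak L_{\mathbb C}$ is closed under adjoints, and its Hermitian elements lie in $\mathfrak L$.

**Lemma 4.** *Given $L_1,\dots,L_n\in\mathfrak L$ and $\varepsilon>0$, there are a depth and angles for which every $\langle C_{uv}\rangle$, on every $d$-regular graph, is within $\varepsilon$ of its value in $e^{-iL_n}\cdots e^{-iL_1}|+\rangle^{\otimes N}$.*

The proof is in the Supplementary Methods. From now on the graph is finite, and its girth is large compared with all the parameters below. Every neighborhood we discuss is then a tree.

Put $q=d-1$, and let $\mathcal B_t(v)$ be the ball of radius $t$. Distances to and between edges are measured from their nearest endpoints.

We work in the $X$ basis. A configuration $x$ is the set of vertices with $X=-1$, which we call *particles*. Other vertices are *vacant*. The initial state is $|\emptyset\rangle$, and $\oplus$ denotes symmetric difference.

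We often use the following *filter*. Suppose $T=\sum_eT_e$ with $T_e|x\rangle\propto|x_e\rangle$. Suppose also that $|x\rangle$ and all $|x_e\rangle$ are eigenvectors of $D$, with eigenvalues $\Phi(x)$ and $\Phi(x_e)$. Then, for any polynomial $\omega$,

$$\omega(\mathrm{ad}_D)(T)\,|x\rangle=\sum_e\omega\big(\Phi(x_e)-\Phi(x)\big)\,T_e|x\rangle .\tag{1}$$

These differences will always lie in a finite set independent of the graph, so $\omega$ can realize any function of them. The same observation shows that conjugation by a pulse preserves $\mathfrak L$.

### B. Counting operators

Let $\Gamma=A+d \pmod 2$, where $A$ is the adjacency matrix. Identify sets with their indicator vectors. Then $\Gamma S$ is the set of vertices incident to an odd number of edges in the edge boundary $\partial S$.

Write a Pauli string as $X^\xi Z^\zeta$, up to a phase. Conjugation by $e^{i\pi B/4}$ sends $(\xi,\zeta)$ to $(\xi+\zeta,\zeta)$. Conjugation by $e^{i\pi J/4}$ sends it to $(\xi,\zeta+\Gamma\xi)$.

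Apply these two conjugations $n$ times to $J$. We obtain an element $\sum_eW_e\in\mathfrak L$, where $W_e$ is a Hermitian Pauli string supported within distance $n$ of $e$. By induction, its vector $\zeta$ is a monic polynomial of degree $n$ in $A$, applied to the endpoints of $e$. Hence

$$W_e|x\rangle\propto|x\oplus\Lambda_n(e)\rangle ,$$

where the *$n$-shape* $\Lambda_n(e)$ is a union of distance layers around $e$ whose outermost member is layer $n$. Its size $\kappa_n$ lies between $2q^n$ and $4q^n$.

Layer $n$ consists of two *$n$-cones*, one on each side of $e$, with $q^n$ vertices each. We will repeatedly use one fact:

$$\text{if }g\ne e,\text{ then one of the two }n\text{-cones of }g\text{ is disjoint from }\Lambda_n(e).\tag{2}$$

Indeed, take the cone on the side of $g$ away from $e$.

Let $c_e(x)=|x\cap\Lambda_n(e)|$. The string $W_e$ changes the particle number by $\kappa_n-2c_e$. Filtering with $B$ therefore gives

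$$T=\sum_eW_e\,\chi(c_e)\in\mathfrak L_{\mathbb C}\tag{3}$$

for any function $\chi$.

**Lemma 5.** *Let $\varphi\ge0$ vanish above $a$. Some $D\in\mathfrak L$ satisfies $D|x\rangle=\sum_e\varphi(c_e(x))|x\rangle$ whenever every $n$-cone contains more than $a$ vacancies of $x$.*

*Proof.* Take $\chi=\sqrt\varphi$ and $D=[T^\dagger,T]$. The term $T_g^\dagger$ annihilates any configuration with more than $a$ vacancies in $\Lambda_n(g)$. So it annihilates $|x\rangle$, and by (2) it annihilates $T_e|x\rangle$ for $e\ne g$. Only the terms $T_e^\dagger T_e=\varphi(c_e)$ remain. ∎

### C. Creating markers

Let $r$ be a large integer, and set

$$s=r+4,\qquad R=5r,\qquad m=3r^2,\qquad k=r^3,\qquad \sin^2\theta=q^{-2r^2},$$

with $0<\theta<\pi/2$. All inequalities below are for sufficiently large $r$.

Call $\Lambda_r(e)$ the *core* of $e$. Two edges *conflict* if some $R$-shape meets both cores. Each edge conflicts with $n_c=q^{O(r)}$ edges. A *marker set* $M$ is a set of pairwise nonconflicting edges, and $Q(M)$ is the union of their cores.

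We first note a geometric fact:

$$\text{if }\operatorname{dist}(y,e)<9r,\text{ some }R\text{-shape contains }y\text{ and meets the core of }e.\tag{4}$$

To see this, choose $y'$ in layer $r$ of $e$ at even distance from $y$. That distance is at most $2R$. From the midpoint of $y$ and $y'$, walk in a third direction, which exists because $d\ge3$. This leads to an edge at distance exactly $R$ from both vertices.

By (4), distinct markers are more than $7r$ apart. Every $s$-shape and every $R$-shape therefore meets at most one marker core.

**Lemma 6.** *Some $L_0\in\mathfrak L$ gives $e^{-i\theta L_0}|\emptyset\rangle=\sum_M\alpha_M|Q(M)\rangle$, summed over marker sets. For every edge set $\Omega$, the law of $M\cap\Omega$ under $|\alpha_M|^2$ is within total variation distance $n_c\sqrt{|\Omega|}\,\theta^2$ of independent sampling with probability $\sin^2\theta$.*

*Proof.* Let $D$ count the empty $R$-shapes, using Lemma 5 with $a=0$. The lemma applies to every $Q(M)$ and $Q(M)\oplus\Lambda_r(e)$. Take $T$ from (3) with $n=r$ and $\chi=\mathbf 1_{\{0\}}$. Filter $T$ to keep the moves that lower $D$ by the total number of $R$-shapes meeting a core. Call the result $\widehat T$.

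On $|Q(M)\rangle$, the operator $\widehat T$ adds the core of any edge that conflicts with no marker. Its adjoint removes a fully occupied core if this empties all $R$-shapes meeting that core. Every marker can be removed in this way. Conversely, a removable core meets some marker core. By (4) it contains that core, and by (2) the two edges coincide.

By (4), a marker is always created in empty surroundings, so its creation phase depends only on its edge. Absorb these phases into the basis, and represent $M$ by one qubit per edge. Then

$$L_0=\widehat T+\widehat T^\dagger\quad\text{acts as}\quad\sum_e\sigma^x_e\Pi_e,$$

where $\Pi_e$ requires that no other marker conflicts with $e$.

Let $\psi(t)=e^{-itL_0}|\emptyset\rangle$. Deleting the term $\sigma^x_e\Pi_e$ changes $\psi(t)$ by at most $t$ in norm and leaves $e$ empty. Hence $\Pr_t(e\in M)\le t^2$.

Now form $L'$ by deleting $\Pi_e$ for all $e$ in the set $\Omega^+$ of edges that conflict with an edge of $\Omega$. Under $L'$, the qubits in $\Omega$ rotate independently.

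On marker sets, $L'-L_0$ adds one blocked edge. Each resulting set arises in at most two ways, since the added edge must belong to every conflicting pair. Therefore

$$\|(L'-L_0)\psi(t)\|^2\le2\sum_{e\in\Omega^+}\Pr\nolimits_t(e\text{ is blocked})\le2|\Omega|n_c^2t^2 .$$

Duhamel's formula, integrated up to $\theta$, proves the bound. ∎

### D. Labels and reserved qubits

**Labels.** As the edge $g$ varies, $|\Lambda_s(g)\cap\Lambda_r(e)|$ takes $O(r)$ values. One of them is at least $q^r$, because a suitable $g$ at distance $4$ behind an $r$-cone of $e$ contains that cone in its outer layer.

Choose an integer $\tau\in[q^r/2,\,3q^r/4]$ at distance greater than $k$ from all these values. Call $g$ *hot for $e$* if the overlap exceeds $\tau$, and *hot* if it is hot for some marker.

The number of edges $g$ hot for $e$ with $u\in\Lambda_s(g)$ depends only on $\operatorname{dist}(u,e)$. Divide this function by the greatest common divisor of its values, and call the result $\eta$. Let $r_1\le3r+9$ be the largest distance at which $\eta$ is odd. Define

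$$h_u=\sum_{e\in M}\eta(\operatorname{dist}(u,e)),\qquad S_0=\{u:h_u\text{ is odd}\},$$

$$\ell_i(u)=(\Gamma^iS_0)(u),\qquad 1\le i\le m .$$

The *label* of $u$ is $\ell(u)=(\ell_1(u),\dots,\ell_m(u))$. These formulas make sense for any edge set $M$. A marker contributes $1$ to $\ell_i$ at distance $r_1+i$, and nothing beyond that distance.

**Lemma 7.** *Sample the edges of the tree independently with probability $\delta=q^{-2r^2}$. With probability tending to one as $r\to\infty$, the vertices within distance $45r$ of a given edge have distinct labels, all with $\ell_1=0$.*

*Proof.* The condition on $\ell_1$ fails with probability at most $q^{O(r)}\delta$.

Fix $u\ne v$ and $2r^2<i\le3r^2$. Consider the edges at distance $r_1+i$ from $u$ in the directions away from $v$. There are at least $1/\delta$ of them. Each contributes $1$ to $\ell_i(u)+\ell_i(v)$, and none affects an earlier bit of either label.

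Conditionally on the earlier bits, bit $i$ therefore agrees with probability at most $(1+e^{-2})/2<3/5$. The two labels agree with probability at most $(3/5)^{r^2}$. A union bound over $q^{O(r)}$ pairs completes the proof. ∎

**Reserved qubits.** Fix a table that assigns two numbers $U(\lambda),U'(\lambda)\in[0,1]$ to each label $\lambda$, with all entries distinct. Write $U_v=U(\ell(v))$ and $U'_v=U'(\ell(v))$. Also fix an integer $j\ge10$, independent of $r$. We choose the table and $j$ in Sec. III G.

- A vertex $v$ is *clean* if the labels in $\mathcal B_{20r}(v)$ are distinct and all have $\ell_1=0$.
- A clean vertex $v$ is a *post* if it minimizes $U$ on $\mathcal B_{2j}(v)$. It is a *blank* if it maximizes $U$ there.
- The *partner* of a post is its neighbor with the smallest $U$. Let $P$ be the set of posts and partners.
- A clean vertex $u$ is *free* if it is neither in $P$ nor a blank, and every $r$-cone inside $\mathcal B_{13r}(u)$ contains a post and a blank. Let $F$ be the set of free vertices.

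No blank lies in $P$, because a partner is within distance two of a vertex with larger $U$.

For a marker set, $\ell_1=1$ on layer $r_1+1$ around each marker, since the other markers are too far away to cancel it. Consequently,

$$P,\ F\text{ and the blanks are more than }14r\text{ from every marker.}\tag{5}$$

Posts are more than $2j$ apart. Moving each post $j$ steps toward a fixed edge, and stopping if it reaches that edge, is therefore injective. For $n\ge j$, the number of vertices of $P$ within distance $n$ of any edge is thus at most

$$8q^{\,n+1-j}\le q^{\,n-6}.\tag{6}$$

After the markers are created, the computation will stay in

$$\mathcal V^{\rm I}(M)=\{Q(M)\cup P':P'\subseteq P\},\qquad \mathcal V^{\rm II}(M)=\{Q(M)\cup P\cup F':F'\subseteq F\}.$$

Let $\mathcal V_t(M)$ consist of the configurations within Hamming distance $t$ of their union.

### E. Detecting the markers

The next lemma turns the markers into an inhomogeneous field, whatever the state of the free qubits.

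**Lemma 8.** *One element of $\mathfrak L$ acts as $\sum_uh_uX_u$ plus a scalar on $\mathcal V_k(M)$, for every marker set $M$. The scalar may depend on $M$. Moreover, the sets $\mathcal V^{\rm II}(M)$ are pairwise disjoint.*

*Proof.* Define

$$\Phi(y)=\sum_e\big(5q^s-|y\cap\Lambda_R(e)|\big)_+ ,$$

and let $D$ be the corresponding operator from Lemma 5. Fix $x\in\mathcal V_k(M)$, and write $c_g=|x\cap\Lambda_s(g)|$. Flipping up to two $s$-shapes in $x$ gives a configuration in $\mathcal V_{9q^s}(M)$.

Call $g$ *crowded* if more than $k$ particles of $x$ lie in $\Lambda_s(g)\cap F$. We establish four facts.

(a) *$D$ acts as $\Phi$ on $\mathcal V_{9q^s}(M)$.* An $R$-cone meeting $F$ splits into $q^{4r}$ cones of depth $r$, each containing a blank. By (6), an $R$-cone missing $F$ has at most $\kappa_r+q^{R-6}$ particles in any configuration of $\mathcal V_0(M)$. In either case there are at least $q^{4r}>14q^s$ vacancies. More than $5q^s$ survive any $9q^s$ flips, so Lemma 5 applies.

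(b) *If $g$ is crowded, flipping $\Lambda_s(g)$ does not change $\Phi$, even after one other $s$-shape has been flipped.* Crowding forces $x$ to be within distance $k$ of $\mathcal V^{\rm II}(M)$. Every $R$-shape meeting $\Lambda_s(g)$ lies within distance $13r$ of a free vertex, so it contains at least $q^{4r}$ posts. More than $5q^s$ of them are occupied both before and after the flip. Its contribution to $\Phi$ stays zero.

(c) *If $g$ is not crowded, then $c_g\le5q^r$, and $c_g>\tau$ exactly when $g$ is hot.* By (6), $c_g\le\kappa_r+q^{r-2}+2k\le5q^r$. If $\Lambda_s(g)$ meets no core, the term $\kappa_r$ is absent and $c_g<\tau$. If it meets a core, then by (5) $c_g$ is within $k$ of its overlap with that core. The choice of $\tau$ gives the claim.

(d) *A hot edge $g$ is not crowded, and flipping $\Lambda_s(g)$ changes $\Phi$.* Every $R$-shape meeting $\Lambda_s(g)$ lies within distance $14r$ of the marker, so it misses $P\cup F$. Its occupation is at most $\kappa_r+\kappa_s+k\le5q^s$ before and after the flip. Thus $\Phi$ is linear in these occupations. Every vertex lies in the same number of $R$-shapes, so $\Phi$ changes by a nonzero multiple of $\kappa_s-2c_g$. This is nonzero by (c).

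Now take $T$ from (3) with $n=s$. Set $\chi(c)^2=c-\tau$ for $\tau<c\le5q^r$, and $\chi(c)=0$ otherwise. Filter $T$ with $D$ to keep the moves that change $\Phi$, and call the result $\widehat T$. By (a)–(d),

$$\widehat T|x\rangle=\sum_{g\text{ hot}}\chi(c_g)W_g|x\rangle .$$

Consider the term $\widehat T_{g'}^\dagger$ acting on $|x\rangle$, or on $W_g|x\rangle$ with $g\ne g'$. A nonzero result requires at most $5q^r$ vacancies in $\Lambda_s(g')$. By (2), $x$ then has at least $q^s-5q^r>5q^r$ particles there. So $g'$ is crowded by (c), and the filter removes the term by (b). It follows that

$$[\widehat T^\dagger,\widehat T]\,|x\rangle=\sum_{g\text{ hot}}(c_g-\tau)|x\rangle .$$

Substituting $c_g=\sum_{u\in\Lambda_s(g)}(1-X_u)/2$ and rescaling gives the required field.

Finally, (b)–(d) identify the hot edges from $x$ alone. Suppose $x\in\mathcal V^{\rm II}(M)\cap\mathcal V^{\rm II}(M')$ and $e\in M$. An edge hot for $e$ is also hot for some $e'\in M'$, so $\operatorname{dist}(e,e')\le4r+9$. The occupied core of $e'$ then lies within distance $5r+10$ of $e$. The only particles of $x$ there form the core of $e$. By (2), $e'=e$, and symmetry gives $M=M'$. ∎

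### F. Addressing individual qubits

Call a family of operators $H_M$ *available with loss $b$* if one element of $\mathfrak L$ acts as $H_M$ plus a scalar on $\mathcal V_{k-b}(M)$, for every $M$. The operators $B$, $J$ and $\sum_uh_uX_u$ have loss zero.

Linear combinations add no loss. If the terms of two available operators flip at most $w$ sites, their bracket adds loss at most $w$, since each operator moves $x$ by at most $w$.

Write $X_S=\sum_{u\in S}X_u$ and $J_{E'}=\sum_{uv\in E'}Z_uZ_v$. We use two splitting rules, adapted from Ref. [9]. Each adds loss $O_d(1)$.

1. From $J_{E'}$ and a field $\sum_ua_uX_u$ with bounded integer weights, we obtain the part of $J_{E'}$ on edges with $a_u+a_v$ odd. Indeed, $Z_uZ_v$ changes the field by $2(\pm a_u\pm a_v)$, so an even polynomial in (1) selects these edges. The field is diagonal, so the added loss is at most two for any polynomial degree.
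2. From $X_S$ and $J_{E'}$, we obtain the part of $X_S$ on vertices with odd degree in $E'$. Indeed, $X_u$ changes $J_{E'}$ by twice an integer with the parity of that degree. An even polynomial of degree at most $2d$ suffices. All intermediate terms flip at most $d+1$ sites.

Together these rules turn $X_S$ and $X_{S'}$ into $X_{S'\cap\Gamma S}$ and $X_{S'\setminus\Gamma S}$. The field of Lemma 8 can play the role of $X_{S_0}$. For disjoint $S$ and $S'$, two uses of rule 1 give the coupling on $\partial S\cap\partial S'$, which is the set of edges between them.

Iterating, we obtain $X_{\Gamma^iS_0}$ for $1\le i\le m$. Successive intersections then give $X_{\{\ell=\lambda\}}$ for every label $\lambda$, with loss $O(r^2)$.

A *pattern* $\pi$ is a ball of radius $\rho\in\{20r,40r\}$ carrying distinct labels. For each node $\nu$ of $\pi$, define recursively from the leaves

$$S_\nu=\{u:\ell(u)=\ell(\nu)\}\cap\bigcap_{\nu'\text{ child of }\nu}\Gamma S_{\nu'} .$$

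A parent and its child have different labels. So membership in $\Gamma S_{\nu'}$ here means having an odd number of neighbors in $S_{\nu'}$.

A vertex in $S_{\rm root}$ is the center of a label-preserving image of $\pi$. The map is injective because the labels are distinct, so it covers the whole ball. Conversely, induction from the leaves shows that every occurrence of $\pi$ has its center in $S_{\rm root}$. This recursion adds loss $O(r)$.

Centers of different occurrences are more than $\rho$ apart. Fix a radius $\rho_2$ independent of $r$. Starting from the centers, we intersect $\Gamma$ of each parent's set with its child's label class. This gives the set of copies of each node within distance $\rho_2$ of the root.

Every generator $X_u$ or $Z_uZ_v$ in this small ball is therefore available, summed over all occurrences of $\pi$. The small balls are disjoint and nonadjacent, so brackets act separately in each. The following lemma, proved in the Supplementary Methods, describes what they generate.

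**Lemma 9.** *On the infinite $d$-regular tree, let $\sigma\ne1$ be a finitely supported Pauli string commuting with $\prod_uX_u$. Let $a$ be a vertex outside its support. Then $\sigma$ or $\sigma X_a$ is proportional to a nested commutator of the generators $X_u$ and $Z_uZ_v$, $uv\in E$.*

We need only finitely many pairs $(\sigma,a)$, and the list does not depend on $r$. Their derivations fit in a fixed ball $\mathcal B_{\rho_2}$ and add a fixed loss. The total loss is $O(r^2)<k$. All the resulting operators therefore act exactly as stated on $\mathcal V_0(M)$.

### G. QAOA performance

We now prove the circuit statement of Theorem 1. QAOA is itself a symmetric local circuit, which gives one inequality.

For the other, fix a symmetric circuit with value $f$ and term radius $\rho_0$, and fix $\varepsilon>0$. Let $\rho_*$ bound the distance from an edge to the centers of the gates in its light cone.

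Call $v$ *active* if three conditions hold:

- The labels in $\mathcal B_{40r}(v)$ are distinct.
- The ball $\mathcal B_{\rho_0}(v)$ lies in $F$.
- The ball $\mathcal B_{\rho_1}(v)$ contains a blank, where $\rho_1$ is a constant chosen below.

Activity is determined by the pattern of radius $40r$. We apply the following evolutions.

1. Create the markers using Lemma 6.
2. Evolve under $\frac\pi2\sum Z_vZ_{v'}$, summed over posts $v$ and their partners $v'$. This Hamiltonian is available and preserves the span of $\mathcal V^{\rm I}(M)$. It sends $|Q(M)\rangle$ to $|Q(M)\cup P\rangle$, up to a phase.
3. For each circuit layer, evolve under $\sum_{v\text{ active}}H_v$, computed from the numbers $U'$. Expand each $H_v$ in Pauli strings, discard the identity term, and apply Lemma 9 with a nearby blank as $a$. Since $X_a=1$ on $\mathcal V^{\rm II}(M)$, the possible extra factor has no effect. The evolution acts only on $F$, so it preserves the span of $\mathcal V^{\rm II}(M)$.

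Fix an edge $e_0$. Call $M$ *good* if every vertex within distance $\rho_*$ of $e_0$ is active. The sectors $\mathcal V^{\rm II}(M)$ are orthogonal by Lemma 8, and the nonnegative operator $C_{e_0}$ preserves each good sector. Hence

$$\langle C_{e_0}\rangle\ \ge\ \sum_M|\alpha_M|^2\,\mathbf 1[M\text{ good}]\;c(U'),\tag{7}$$

where $c(U')\in[0,1]$ is the probability that the target circuit cuts $e_0$ when given the numbers $U'_v$.

The quantity averaged in (7) depends only on the markers within distance $m+50r$ of $e_0$. This region contains $q^{3r^2+O(r)}$ edges. By Lemma 6, we may replace the markers by independent sampling on the tree, with error at most $q^{-r^2/2+O(r)}$.

It remains to choose the table. Draw its entries independently and uniformly, and condition on the event of Lemma 7. The numbers $U_v$ and $U'_v$ near $e_0$ are then independent and uniform, so $c(U')$ has mean $f$. We bound the probability that $M$ is not good by choosing the constants in order.

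- A given vertex is in $P$ or is a blank with probability at most $(d+2)/|\mathcal B_{2j}|$. Choose $j$ so that no such vertex lies within distance $\rho_*+\rho_0$ of $e_0$, except with probability $\varepsilon/3$.
- Vertices more than $4j$ apart are blanks independently. Choose $\rho_1$ so that all the required nearby blanks exist, except with probability $\varepsilon/3$.
- An $r$-cone contains $q^{r-2j-1}$ vertices more than $4j$ apart. It lacks a post or a blank with probability at most $2(1-1/|\mathcal B_{2j}|)^{q^{r-2j-1}}$. Only $q^{O(r)}$ cones matter, so the total is below $\varepsilon/3$ for large $r$.

For large $r$, the tree average is therefore at least $f-2\varepsilon$. Some fixed table attains this bound. This choice involves only the tree, so it fixes a list of elements of $\mathfrak L$ that gives $\langle C_{e_0}\rangle\ge f-3\varepsilon$ on every graph of sufficiently large girth.

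Lemma 4 converts the list into QAOA angles at some depth $p$, with a further error $\varepsilon$. Evaluating on a graph whose girth is also at least $2p+2$ gives $f_p\ge f-4\varepsilon$, as required.

If $\sum_vZ_v$ is also a generator, its brackets with the addressed $X$ operators give addressed $Y$ and $Z$ operators. A string that anticommutes with $\prod_uX_u$ is the product of one such operator and an anticommuting symmetric string. Lemma 9 therefore extends to all nontrivial strings, and the same proof covers every local circuit.

### H. Classical algorithms

**Conversion to a circuit.** Let $\mathcal A$ be an odd classical local algorithm. Split each vertex's random number into several independent ones, reserving one as input to $\mathcal A$.

Declare each vertex a *seed* with probability $\varepsilon$. Each vertex $w$ chooses a uniformly random seed $t(w)$ in $\mathcal B_n(w)$, if one exists. As $n\to\infty$, the map $t$ is defined and injective on any fixed ball with probability tending to one.

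For a nonseed vertex $v$, set

$$H_v=-\frac\pi4\,Y_v\,\mathcal A_v\big((Z_{t(w)})_w\big),$$

where $Z_{t(w)}$ replaces the input sign at $w$. Set $H_v=0$ if $v$ is a seed or a required $t(w)$ is undefined.

These terms commute, and they are symmetric because $\mathcal A$ is odd. Each gate rotates $|+\rangle$ into the $Z$ eigenstate specified by $\mathcal A_v$. Distinct seeds supply independent fair signs. The circuit therefore loses at most $2\varepsilon+o(1)$ in value.

When symmetry is not required, use $H_v=-\frac\pi4z_vY_v$, where $z_v$ is the classical output. This completes the proof of Theorem 1. ∎

**The bound in Corollary 2.** We use the Gaussian wave of Csóka, Gerencsér, Harangi and Virág [13], followed by a local improvement. Lichev and Mitsche [14] use this idea for minimum bisection.

Ref. [13] constructs an invariant unit-variance Gaussian process on the cubic tree satisfying $\sum_{u\sim v}G_u=-2\sqrt2\,G_v$. It is a limit in distribution of finite-radius linear functions of independent Gaussians. The signs of these linear functions are odd algorithms.

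The eigenvalue equation gives correlations $-2\sqrt2/3$ at distance one and $5/6$ at distance two. Taking signs therefore cuts an edge with probability

$$c_0=\frac12+\frac1\pi\arcsin\frac{2\sqrt2}3 .$$

By the trivariate Gaussian orthant formula, a vertex agrees in sign with two specified neighbors with probability

$$b=\frac14+\frac1{2\pi}\Big(\arcsin\frac56-2\arcsin\frac{2\sqrt2}3\Big).$$

The eigenvalue equation forbids agreement with all three neighbors. So a fraction $3b$ of the vertices have exactly two uncut edges. These vertices form paths along the uncut edges.

Break the paths by randomly omitting a small fraction of their vertices. In each piece of bounded length, flip a largest set with no two consecutive vertices. This rule preserves oddness. In the limit it flips at least half of these vertices, and each flip gains at least one edge. The gain per edge is at least $\frac23\cdot\frac{3b}2=b$. Finally,

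$$c_0+b=\frac34+\frac{\arcsin(5/6)}{2\pi}.\qquad∎$$

## Supplementary Methods

### A. Proof of Lemma 4

Call a graph-indexed family of unitaries *reachable* if fixed pulse sequences approximate its Heisenberg action in norm. The approximation must be uniform over graphs and over unit-norm observables in balls of any fixed radius.

Pulse sequences have finite light cones, so products and limits of reachable families are reachable. It suffices to show that if the evolutions generated by $L$ and $L'$ are reachable for all real times, then so are those generated by $L+L'$ and $i[L,L']$.

Every element of $\mathfrak L$ is a sum of terms with uniformly bounded norm, diameter and number per site. We use the Lieb–Robinson bound [15] in the following form. For bounded times and any $\mu>0$, an evolved local observable is a sum $\sum_tO_t$, where $O_t$ is supported in a ball of radius $t$ and $\|O_t\|\le c_\mu e^{-\mu t}$. The constant is independent of the graph.

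Let $\mathcal E$ be the desired Heisenberg evolution for a fraction $1/n$ of the total time. Let $\mathcal E'$ be its Trotter approximation for a sum, or its four-pulse group-commutator approximation for a bracket. The latter uses times of order $n^{-1/2}$.

If $O$ acts on $w$ sites, a nested commutator of $O$ with $i\le3$ of these Hamiltonians has norm $O(w^i)\|O\|$. Taylor expansion therefore gives

$$\|(\mathcal E-\mathcal E')O\|\le c\,w^3n^{-3/2}\|O\| .$$

Now use

$$\mathcal E^n-\mathcal E'^{\,n}=\sum_{i=0}^{n-1}\mathcal E'^{\,i}(\mathcal E-\mathcal E')\mathcal E^{\,n-1-i},$$

and apply the Lieb–Robinson decomposition to the rightmost factor. The map $\mathcal E'$ preserves norms. Taking $\mu>3\log q$ makes the sum over radii converge. The total error is $O(n^{-1/2})$, uniformly over graphs. The argument is unchanged with the extra generator $\sum_vZ_v$. ∎

### B. Proof of Lemma 9

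Lie algebras generated by individual Pauli strings have been classified [16, 17]. We prove the special statement we need directly, ignoring phases.

Let $\mathcal P$ be the smallest set that contains the generators and is closed under products of anticommuting pairs. Suppose that three commuting members $\sigma_1,\sigma_2,\sigma_3$ all anticommute with a member $\sigma_0$. Multiplying $\sigma_0$ successively by $\sigma_1,\sigma_2,\sigma_3,\sigma_0$ shows that $\sigma_1\sigma_2\sigma_3\in\mathcal P$. Call this the *triple rule*.

If $u,w,b$ are distinct neighbors of $t$, then $X_t(Z_tZ_u)(Z_tZ_w)(Z_tZ_b)\in\mathcal P$. It anticommutes with $X_u$, $X_w$ and $X_b$, so $X_uX_wX_b\in\mathcal P$.

*Odd distances.* We show by induction that $Z_uZ_y\in\mathcal P$ whenever $u$ and $y$ are at odd distance. Let their path begin $u,t,w$, and let $b$ be a third neighbor of $t$. Apply the triple rule to $Z_uZ_t$, $Z_tZ_w$ and $Z_wZ_y$, with $\sigma_0=X_uX_wX_b$.

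*Even distances.* Let $u\ne w$ be at even distance, both different from $a$. Choose $t\ne a$ at odd distance from both.

- If $t$ and $a$ are at odd distance, take $\sigma_0=Y_tZ_a=X_t(Z_tZ_a)$.
- Otherwise, choose $b\notin\{u,w\}$ at odd distance from $t$, and take $\sigma_0=Y_tX_bZ_a=X_t(Z_tZ_b)X_b(Z_bZ_a)$.

In both cases $\sigma_0\in\mathcal P$. The triple rule applied to $Z_uZ_t$, $Z_tZ_w$ and $X_a$ gives $Z_uZ_wX_a\in\mathcal P$.

*General strings.* Up to a factor $X_a$, we now have every $X_u$ and every $Z_uZ_w$ supported away from $a$. We reduce $\sigma$ to one of these by multiplying with anticommuting generators, which is reversible.

The string $\sigma$ has an even number of sites carrying $Y$ or $Z$. At such a site, multiplication by $X$ exchanges the two. If there is no such site, multiply by $Z_tZ_b$, where $t$ is in the support and $b\ne a$ is outside it. Then repeat the following moves.

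- If some site $t$ carries $X$, arrange $Z$ at another site $v$ and multiply by $Z_tZ_v$.
- If no site carries $X$ and the weight exceeds two, arrange $Y_tZ_v$ on two sites and multiply by $Z_tZ_v$.

Each move lowers the weight and leaves at least two sites carrying $Y$ or $Z$. The process ends at $Z_uZ_w$, up to multiplication by $X_u$ and $X_w$. ∎
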